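\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tor}{\mathrm{tor}}

\title[A short proof of virtual freeness]{A short proof of virtual freeness over boundedly generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a field generated by elements of bounded degree over a finitely generated extension of $\Q$.
Im and Larsen proved that $A(\Omega)$ is virtually free abelian for every abelian variety $A/\Omega$.
We deduce this in under a page from the Mordell-Weil-N\'eron theorem and two textbook facts about $p$-adic fields, using neither $\ell$-adic representations nor Galois cohomology.

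We also give a short proof of their application, Larsen's infinite rank conjecture for elliptic curves in characteristic zero.
The same proof covers abelian surfaces and hyperelliptic Jacobians.
\end{abstract}

\maketitle

\section{Introduction}

Following Im and Larsen \cite{IL}, call a field $\Omega$ \emph{boundedly generated} over $\Q$ if, for some $d\ge 1$, it is obtained from a finitely generated extension $K$ of $\Q$ by adjoining a set of algebraic elements of degree at most $d$ over $K$.
Let $A$ be an abelian variety over such a field.
After adjoining finitely many elements of $\Omega$ to $K$, we may suppose that $A$ is defined over $K$.
From now on, $K$ denotes a finitely generated extension of $\Q$, $G_K=\Gal(\bar K/K)$, and $A$ is an abelian variety over $K$.
We write $K(d)$ for the field generated by all elements of $\bar K$ of degree at most $d$ over $K$.
It is Galois over $K$, and we regard $\Omega$ as a subfield of it.

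Our purpose is to give a short proof of the main theorem of \cite{IL}.

\begin{thm}
\label{main}
If $\Omega$ is boundedly generated over $\Q$ and $A/\Omega$ is an abelian variety, then $A(\Omega)$ is the direct sum of a finite group and a free abelian group.
In particular, it is virtually free abelian.
\end{thm}

The proof rests on two observations.
First, $K(d)$ embeds in a finite extension of $\Q_p$, so $N\cdot A(K(d))$ is torsion-free for some $N\ge 1$.
Second, every torsion-free $G_K$-stable subgroup of $A(\bar K)$ is free.

The application of Theorem~\ref{main} given in \cite{IL} also has a short proof, which yields a more general statement.
By a \emph{hyperelliptic curve} we mean a smooth projective connected double cover of $\P^1$ of genus at least $1$.

\begin{thm}
\label{rank}
Suppose that over $\bar K$ there is a non-constant morphism from a hyperelliptic curve to $A$.
Then for all $\sigma_1,\ldots,\sigma_n\in G_K$, the group $A(\bar K^{\langle\sigma_1,\ldots,\sigma_n\rangle})$ has infinite rank.
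\end{thm}

Larsen \cite{Larsen} conjectured that a non-zero abelian variety has infinite rank over any field $k$ of characteristic zero whose absolute Galois group is topologically finitely generated.
Theorem~\ref{rank} implies this in dimensions $1$ and $2$.
To see this, descend the variety to a finitely generated field $K\subset k$ and restrict generators of $G_k$ to $\bar K$; their fixed field lies in $k$.
The hypothesis of the theorem is clear for elliptic curves.
An abelian surface over $\bar K$ is isogenous to a principally polarized one \cite[\S23]{Mumford}, which is the Jacobian of a genus $2$ curve or a product of elliptic curves \cite[Satz 2]{Weil}, so the hypothesis holds for surfaces too.
The elliptic case is \cite[Theorem 1.2]{IL}.
The surface case is proposed there as a possible further application, and we have not found a proof of it in the literature.

Most of our ingredients have appeared before. The closest earlier work is as follows.

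\begin{enumerate}[leftmargin=10pt, labelwidth=0pt, labelsep=5pt, align=left]
\item[1.]\textbf{Galois representations.}
The proof of Theorem~\ref{main} in \cite{IL}, the only one we know of in this generality, passes through the field $K_{\tor}$ generated by all torsion points of $A$.
It invokes Serre's theorems on homotheties and on independence of $\ell$-adic representations, in their versions for finitely generated fields (see \cite{GP} for the latter).
With these it extends number field results of Moon \cite{Moon12} and of Bays, Hart, and Pillay \cite{BHP}.
A cohomological argument then compares $A(K_{\tor}(d))$ with $A(K_{\tor})$.
We need none of these steps.
We keep only the Mordell-Weil-N\'eron theorem and the standard device, going back to Pontryagin, of building a basis along an increasing chain of subgroups.

\item[2.]\textbf{Freeness criteria.}
Moon showed that, over a Galois extension of a number field, a Mordell-Weil group with finite torsion is free modulo torsion (\cite[Proposition 7]{Moon09}, \cite[Proposition 3]{Moon12}).
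The multiplicative analogue is due to Horie \cite[Proposition 1]{Horie}, and Asayama and Taguchi \cite[\S4]{AT} use Moon's argument over finitely generated fields.
Lemma~\ref{free} is a variant of this criterion, proved here from scratch.
By working with a torsion-free Galois submodule, we avoid having to form or bound saturations.

\item[3.]\textbf{Local fields.}
For a number field $K$, it is well known that $K(d)$ has bounded local degrees \cite{BZ,CZ}, and $\Q(d)$ is a standard example of a sub-$p$-adic field in the sense of Mochizuki \cite[\S15]{Mochizuki}.
In this case Theorem~\ref{main} already follows from Moon's criterion and torsion theorem (\cite[Proposition 2]{Moon12} and the remark after it).
We claim no novelty for this case, nor for the idea of controlling torsion in a completion, which, as we recall it, is also Moon's method.
Our point is that the local argument applies to every finitely generated field, with no specialization, because $\Q_p$ has infinite transcendence degree.
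Such embeddings are familiar from work of Lech \cite{Lech} and Cassels \cite{Cassels}.

\item[4.]\textbf{Ramsey theory and Hilbert irreducibility.}
The construction of points from the Hales-Jewett theorem is due to Im and Larsen \cite{IL-HJ}, who used it for Jacobians of split hyperelliptic curves.
The idea of splitting the curve over a finite extension and taking traces comes from \cite{IL}.
Combining Hilbert irreducibility with a torsion bound to obtain independent points is also standard in this subject; see \cite{Larsen,IL-HJ}.
\end{enumerate}

Theorem~\ref{main} is proved in \S2.
The remaining sections concern only Theorem~\ref{rank}.
In \S3 we construct points over a finite extension of the fixed field, and in \S4 we show that their traces span a group of infinite rank.
In \cite{IL}, this last step uses integral models, the Chebotarev density theorem, the Weil bounds, and a count of points modulo $p$.
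We instead apply Hilbert irreducibility to all the conjugates of a point at once.
This produces an automorphism which moves exactly one term of the trace, so no cancellation can occur.
The method does not reach the full conjecture, since very general abelian varieties of dimension at least $3$ fail the hypothesis of Theorem~\ref{rank} \cite{Pirola}.

\section{The theorems of N\'eron, Krasner, and Mattuck}

The proof of Theorem~\ref{main} has three arithmetic inputs, all classical.
Fix any prime $p$.

\begin{prop}
\label{facts}
The following statements hold.
\begin{enumerate}
\item If $L/K$ is finite, then $A(L)$ is finitely generated.
\item For each $m$, only finitely many subfields of $\bar\Q_p$ are extensions of $\Q_p$ of degree at most $m$.
\item If $F/\Q_p$ is finite and $B/F$ is an abelian variety, then $B(F)$ has a torsion-free subgroup of finite index.
\end{enumerate}
\end{prop}

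\begin{proof}
The first is the Mordell-Weil-N\'eron theorem \cite[Chapter 6, Theorem 1]{Lang}.
The second follows from Krasner's lemma and the compactness of the space of Eisenstein polynomials of given degree \cite[Chapter II, Proposition 14]{LangANT}.
The third is Mattuck's theorem \cite[Theorem 7]{Mattuck}: the logarithm identifies an open subgroup of the compact group $B(F)$ with a lattice in its Lie algebra.
\end{proof}

\begin{lem}
\label{embed}
The field $K(d)$ embeds in a finite extension of $\Q_p$.
\end{lem}

\begin{proof}
Write $K$ as a finite extension of a purely transcendental field $K_0=\Q(x_1,\ldots,x_r)$.
Since $\Q_p$ is uncountable, it contains $r$ algebraically independent elements.
So there is an embedding $K_0\hookrightarrow\Q_p$, which we extend to $\bar K\hookrightarrow\bar\Q_p$.
An element of degree at most $d$ over $K$ has degree at most $d[K:K_0]$ over $K_0$, and hence over $\Q_p$.
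By Proposition~\ref{facts}(2), all such elements lie in a single finite extension of $\Q_p$.
\end{proof}

\begin{lem}
\label{free}
Every torsion-free $G_K$-stable subgroup $\Lambda$ of $A(\bar K)$ is free abelian.
\end{lem}

\begin{proof}
The countable field $\bar K$ is the union of a chain $K_1\subset K_2\subset\cdots$ of finite extensions of $K$.
By Proposition~\ref{facts}(1), each group $\Lambda_i=\Lambda\cap A(K_i)$ is finitely generated.

Suppose that $P\in\Lambda$ and $mP\in\Lambda_i$ for some $m\ge 1$.
For every $\sigma\in G_{K_i}$, the point $\sigma P-P$ lies in $\Lambda$ and is killed by $m$, so it is zero.
Thus $P\in\Lambda_i$.
This shows that the finitely generated group $\Lambda_{i+1}/\Lambda_i$ is torsion-free, and therefore free.
Hence $\Lambda_{i+1}\cong\Lambda_i\oplus(\Lambda_{i+1}/\Lambda_i)$, and a basis of $\Lambda_1$ can be extended successively to bases of $\Lambda_2,\Lambda_3,\ldots$.
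The union of these bases is a basis of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{embed}, we can embed $K(d)$ in a finite extension $F$ of $\Q_p$.
By Proposition~\ref{facts}(3), $A(F)$ has a torsion-free subgroup $U$ of some finite index $N$.
The group $N\cdot A(K(d))$ is torsion-free because it lies in $U$, and it is $G_K$-stable because $K(d)/K$ is Galois.
It is therefore free by Lemma~\ref{free}, and so is its subgroup $N\cdot A(\Omega)$.
Consequently the sequence
$$0\to A(\Omega)[N]\to A(\Omega)\xrightarrow{\ N\ } N\cdot A(\Omega)\to 0$$
splits.
The group $A(\Omega)[N]$ has order at most $N^{2\dim A}$, which completes the proof.
\end{proof}

The same proof applies to any Galois extension $\Omega/K$ whose group has finite exponent $e$, with $\Omega$ in the role of $K(d)$.
Take $p\nmid e$, embed $\bar K$ as in Lemma~\ref{embed}, and put $F_0=K\Q_p$.
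Every finite Galois subextension of $\Omega F_0/F_0$ is tamely ramified, so its group is an extension of a cyclic group by a cyclic group and has order at most $e^2$.
Hence $\Omega F_0$ is finite over $\Q_p$.

\section{The Hales-Jewett theorem}

We turn to Theorem~\ref{rank}. This section presents the construction of \cite{IL-HJ} in the form we need.

Put $\tilde K=\bar K^{\langle\sigma_1,\ldots,\sigma_n\rangle}$, and let $\phi\colon X\to A$ be a non-constant morphism over $\bar K$ from a hyperelliptic curve.
Choose the coordinate $u$ on $\P^1$ so that $\infty$ is not a branch point.
Then $X$ has an affine equation
\begin{equation}
\label{curve}
v^2=f(u):=\prod_{c\in C}(u+c),
\end{equation}
where $C\subset\bar K$ is a finite set of even cardinality at least $4$.
Fix a finite Galois extension $L/K$ which contains $C$ and over which $\phi$ is defined, and put $\tilde L=\tilde KL$.
The group $G_{\tilde L}$ is open in $G_{\tilde K}$, hence topologically finitely generated.
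By Kummer theory,
$$\cC:=\tilde L^\times/\tilde L^{\times2}\cong\Hom(G_{\tilde L},\{\pm1\})$$
is finite.

A \emph{combinatorial line} in $C^h$ is specified by a non-empty set $J\subset\{1,\ldots,h\}$ and elements $c_j\in C$ for $j\notin J$.
It consists of one word for each $c\in C$, namely the word with $c_j$ in each position $j\notin J$ and $c$ in every position of $J$.

\begin{thm}[Hales-Jewett \cite{HJ}]
\label{HJ}
Given non-empty finite sets $C$ and $\cC$, there is an $h$ such that every function $C^h\to\cC$ is constant on some combinatorial line.
\end{thm}

Fix such an $h$ for our $C$ and $\cC$, and define
$$S=\{c_1+\cdots+c_h\mid c_j\in C\},\qquad
\Sigma=\{(a,b)\in\Z_{>0}\times L\mid b+aC\subset S\}.$$
The set $\Sigma$ is finite, because the map $c\mapsto b+ac$ is determined by its values at two elements of $C$.
For $(a,b)\in\Sigma$ and $t\in L$, we have
\begin{equation}
\label{product}
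f\Bigl(\frac{t+b}{a}\Bigr)=a^{-|C|}\prod_{s\in b+aC}(t+s).
\end{equation}

\begin{prop}
\label{points}
If $t\in L$ and $-t\notin S$, then $f((t+b)/a)$ is a square in $\tilde L$ for some $(a,b)\in\Sigma$.
\end{prop}

\begin{proof}
Send $(c_1,\ldots,c_h)\in C^h$ to the class of $t+c_1+\cdots+c_h$ in $\cC$.
Choose a combinatorial line on which this function is constant, and put $a=|J|$ and $b=\sum_{j\notin J}c_j$.
Then $b+aC\subset S$, and the elements $t+s$ with $s\in b+aC$ all lie in one square class.
Since $|C|$ is even, the right side of \eqref{product} is a square in $\tilde L$.
\end{proof}

\section{The Hilbert irreducibility theorem}

We keep the notation of \S3.
We use Hilbert irreducibility in the following form \cite[Theorem 13.4.2 and Corollary 12.2.3]{FJ}.
If $M/K$ is finite and $g_1,\ldots,g_r\in M[x,y]$ are monic in $y$ and irreducible over $M(x)$, then there are infinitely many $x_0\in K$ for which every $g_j(x_0,y)$ is irreducible over $M$.

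\begin{lem}
\label{independent}
Let $M/L$ be finite.
There are infinitely many $t\in L$ such that the elements $\sigma(t+s)$, indexed by $(\sigma,s)\in\Gal(L/K)\times S$, are non-zero and linearly independent in the $\F_2$-vector space $M^\times/M^{\times2}$.
\end{lem}

\begin{proof}
Let $\theta$ be a primitive element of $L/K$.
For $\sigma\ne\sigma'$ and $s,s'\in S$, the equation $\sigma(m\theta+s)=\sigma'(m\theta+s')$ holds for at most one integer $m$.
After replacing $\theta$ by a suitable multiple, we may therefore assume that the elements $\sigma(\theta+s)$ are pairwise distinct.
Then for each non-empty $I\subset\Gal(L/K)\times S$, the polynomial
$$y^2-\prod_{(\sigma,s)\in I}\bigl(x+\sigma(\theta+s)\bigr)$$
is irreducible over $M(x)$.
For infinitely many $x_0\in K$, all these polynomials remain irreducible over $M$ at $x=x_0$.
Put $t=x_0+\theta$.
Since $\sigma(t+s)=x_0+\sigma(\theta+s)$, no non-empty subproduct of the $\sigma(t+s)$ is zero or a square in $M$.
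\end{proof}

\begin{lem}
\label{nontorsion}
For all but finitely many points $(u,v)$ of \eqref{curve} with $u\in L$ and $v\in\bar K$, the point
$$\psi(u,v):=\phi(u,v)-\phi(u,-v)$$
has infinite order.
\end{lem}

\begin{proof}
The morphism $\psi\colon X\to A$ vanishes at $(-c,0)$ for $c\in C$.
If it were constant, it would be zero, and $\phi$ would factor through $u\colon X\to\P^1$.
This is impossible, as every morphism $\P^1\to A$ is constant.
Hence $\psi$ has finite fibers.
For $u\in L$, the point $\psi(u,v)$ lies in $A(L(2))$, which has finite torsion by Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}]
Suppose that $A(\tilde K)\otimes\Q$ is spanned by finitely many points of $A(\tilde K)$, and let $M/L$ be a finite extension over which they are defined.
Every $Q\in A(\tilde K)$ then has a positive multiple in $A(M)$, so
\begin{equation}
\label{torsion}
Q-\tau Q\ \text{ is torsion for all } Q\in A(\tilde K) \text{ and } \tau\in G_M.
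\end{equation}

Choose $t$ as in Lemma~\ref{independent}.
There are infinitely many choices and $\Sigma$ is finite, so we can arrange that no $(t+b)/a$ with $(a,b)\in\Sigma$ is the $u$-coordinate of an exceptional point of Lemma~\ref{nontorsion}.
Proposition~\ref{points} now gives $(a,b)\in\Sigma$ and a point $(u,v)$ of \eqref{curve} with $u=(t+b)/a\in L$ and $v\in\tilde L$, such that $\psi(u,v)$ has infinite order.

Let $H=\Gal(\tilde L/\tilde K)$, which embeds in $\Gal(L/K)$ by restriction, and put
$$P=\phi(u,v)\in A(L(v)),\qquad Q=\sum_{\sigma\in H}\sigma P\in A(\tilde K).$$
For $\sigma\in H$, the point $\sigma P$ is defined over $L(\sigma v)$, and \eqref{product} gives
$$(\sigma v)^2=a^{-|C|}\prod_{s\in b+aC}\sigma(t+s).$$
The factor $a^{-|C|}$ is a rational square, and the index sets $\{\sigma\}\times(b+aC)$ are non-empty and pairwise disjoint.
By the choice of $t$, the elements $(\sigma v)^2$, $\sigma\in H$, are therefore linearly independent in $M^\times/M^{\times2}$.
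Kummer theory provides $\tau\in G_M$ which sends $v$ to $-v$ and fixes $\sigma v$ for every $\sigma\in H\setminus\{1\}$.
This $\tau$ sends $P$ to $\phi(u,-v)$ and fixes every other term of $Q$.
Hence
$$Q-\tau Q=P-\tau P=\psi(u,v)$$
has infinite order, contradicting \eqref{torsion}.
\end{proof}

\end{document}
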